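\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\bf\Large A geometric approach to the ergodicity and mixing of\\ stationary vine copula processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stationary vine copula processes describe a time series through one bivariate copula for each lag. They are stationary by construction, but inference also requires ergodicity or mixing. For non-Gaussian models of infinite order these properties have remained conjectural, even for the analogues of ARMA processes. We establish them by a recursion over nested sub-vines resembling one that Simpson, Wadsworth and Tawn used to calculate gauge functions. Given bounds $r_k<1$ on the maximal correlations of the pair copulas, we determine exactly which sequences $(r_k)$ guarantee ergodicity, short memory, strong mixing and geometric $\rho$-mixing, and we obtain the optimal polynomial mixing rate. It follows that ARMA-type models built from Gaussian, Frank, Clayton, Gumbel or Joe copulas are geometrically $\rho$-mixing. We also prove geometric $\beta$-mixing for multivariate stationary vines of any finite order built from the standard families.
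\end{abstract}

\noindent{\bf Keywords:} ergodicity; gauge function; maximal correlation; mixing; vine copula.

\section{Introduction}\label{sec:intro}
In copula-based time series analysis, the marginal distribution and the serial dependence are modelled separately, and the properties of estimators depend on how quickly the model forgets its past. Let $X=(X_t:t\in\mathbb{Z})$ be strictly stationary, and write $[s,t]=\{s,\ldots,t\}$ and $X_I=(X_t:t\in I)$. A standard measure of the dependence between past and future is
\begin{equation}\label{eq:rho}
\rho(n)=\sup\mathrm{Corr}(F,F'),
\end{equation}
where $F$ and $F'$ range over square-integrable functions of $X_{(-\infty,0]}$ and $X_{[n,\infty)}$, respectively. The process is $\rho$-mixing if $\rho(n)\to0$. This implies strong mixing in the sense of Rosenblatt, which in turn implies ergodicity. The process is $\beta$-mixing if the total variation distance $\beta(n)$ between the joint law of the same two sequences and the product of their laws tends to zero. Bradley (2005) surveys these conditions.

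A stationary vine, or s-vine, process is specified by bivariate copulas $C_1,C_2,\ldots$, where $C_k$ is the copula of $(X_0,X_k)$ given $X_{[1,k-1]}$. It has finite order $p$ if $C_k$ is the independence copula for all $k>p$. The sequence $(C_k)$ plays the role of a partial autocorrelation function, and the problem we consider is how to read off the long-run behaviour of $X$ from it.

For $p=1$ this is well understood. Following Chen and Fan (2006), geometric mixing was established for the main parametric families by Chen et al.\ (2009), Beare (2010, 2012) and Longla and Peligrad (2012). For univariate models of finite order, Bladt and McNeil (2022) obtain ergodicity when the pair copulas have smooth positive densities, and Zhao et al.\ (2022) obtain geometric ergodicity under additional assumptions on the model. Multivariate versions are due to Beare and Seo (2015), Smith (2015) and Nagler et al.\ (2022), and mixing enters their asymptotic theory as a hypothesis.

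Models of infinite order were introduced by Bladt and McNeil (2022), who match the Kendall's tau of $C_k$ to that of a Gaussian ARMA or ARFIMA process. If all pair copulas are Gaussian, spectral theory is available; see Simon (2005) and Bingham (2012). Otherwise, neither spectral densities nor finite-dimensional Markov chain methods apply. It is conjectured that these models inherit the good behaviour of the underlying ARMA process, and this is still described as a conjecture by Pappert and Joe (2026). We know of no earlier criterion even for their ergodicity.

Our approach has a parallel in multivariate extremes. Simpson et al.\ (2021) calculate the gauge function of a $D$-vine from those of two overlapping sub-vines and their intersection, and iterate to find a coefficient of tail dependence. We show that the variance explained by a stretch of the time series obeys the same recursion as an inequality, with the Gaussian gauge function at every edge, whatever the pair copulas may be.

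Suppose that $C_k$ has maximal correlation at most $r_k<1$. We find that the bounds $(r_k)$ guarantee ergodicity if and only if
\[
\sum_{j\ge 1}\prod_{k=1}^{j}\frac{1-r_k}{1+r_k}=\infty,
\]
and short memory if and only if $\sum_k r_k<\infty$. They guarantee strong mixing, or $\rho$-mixing, if and only if the Hankel matrix $(r_{i+j-1})$ is compact, which for decreasing sequences means $kr_k\to0$. They guarantee geometric $\rho$-mixing if and only if they decay geometrically. The last result proves the conjecture for ARMA-type models as regards ergodicity and mixing. No smoothness or positivity of densities is assumed, and tail dependence is allowed at every lag.

The closest work in technique is that of Peyre (2010), who bounds the maximal correlation between two groups of variables using pairwise conditional correlations. Our Lemmas~\ref{lem:chain} and~\ref{lem:peyre} are versions of his results. These bounds do not by themselves show that~\eqref{eq:rho} decays, since a vine specifies the dependence between distant variables only conditionally on everything in between.

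In Section~\ref{sec:gauge} we review the gauge recursion and study the maximal correlation of bivariate copulas. Section~\ref{sec:vines} introduces the models and the recursion for explained variance. Ergodicity is treated in Section~\ref{sec:erg} and mixing in Section~\ref{sec:mix}. The longer proofs are in the Appendix.

\section{Gauge functions and maximal correlation}\label{sec:gauge}
\subsection{The recursion of Simpson et al.\ (2021)}\label{sec:swt}
A density $f$ with standard exponential margins has gauge function $g$ if $-\ln f(tx)\sim tg(x)$ as $t\to\infty$. The set $\{g\le1\}$ is the limiting shape of scaled samples, and it determines the coefficient of tail dependence $\eta$ of Ledford and Tawn (1996); see Nolde (2014). For the bivariate Gaussian copula with correlation $r\in[0,1)$, the gauge function and coefficient are
\begin{equation}\label{eq:gauss}
G_r(x,y)=\frac{x+y-2r(xy)^{1/2}}{1-r^2},\qquad \eta=\frac{1}{G_r(1,1)}=\frac{1+r}{2}.
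\end{equation}

Consider a $D$-vine whose pair copulas at lag $k$ are inverted extreme value copulas with gauge function $G^{(k)}$ and coefficient $\eta^{(k)}=1/G^{(k)}(1,1)$. Theorem~1 of Simpson et al.\ (2021) states that the gauge functions of its sub-vines satisfy
\begin{equation}\label{eq:swt}
g_{[s,t]}=g_{[s+1,t-1]}+G^{(t-s)}\left(g_{[s,t-1]}-g_{[s+1,t-1]},\;g_{[s+1,t]}-g_{[s+1,t-1]}\right).
\end{equation}
At the point $(1,\ldots,1)$, successive increments in the dimension have ratio $1/\eta^{(k)}-1$, so that $g_{[1,n]}(1,\ldots,1)=\sum_{j=0}^{n-1}\prod_{k=1}^j(1/\eta^{(k)}-1)$. Substituting the Gaussian values $\eta^{(k)}=(1+r_k)/2$ gives $1/\eta_n$, where we define
\begin{equation}\label{eq:eta}
\eta_n=\Bigg(\sum_{j=0}^{n-1}\Pi_j\Bigg)^{-1},\qquad \Pi_j=\prod_{k=1}^{j}\frac{1-r_k}{1+r_k},\qquad \Pi_0=1.
\end{equation}
We shall see that $\eta_n$ controls the variance of time averages.

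\subsection{Conditional maximal correlation}
Let $\|\cdot\|$ denote the $L^2$ norm or the corresponding operator norm. For random elements $A$, $B$ and $M$, let $\rho(A,B\mid M)$ be the supremum of $\E(FF')$ over functions $F$ of $(A,M)$ and $F'$ of $(B,M)$ with $\|F\|,\|F'\|\le1$ and $\E(F\mid M)=\E(F'\mid M)=0$. Equivalently, it is the smallest $r\ge0$ such that
\begin{equation}\label{eq:resid}
\|F-\E(F\mid B,M)\|^2\ge(1-r^2)\,\|F-\E(F\mid M)\|^2
\end{equation}
for all square-integrable functions $F$ of $(A,M)$. When $A$ and $B$ are infinite sequences, it is the supremum of its values for finite subsequences, by martingale convergence. Applying~\eqref{eq:resid} twice gives the following chain rule, which underlies the `$N$ against 1' theorem of Peyre (2010).

\begin{lemma}\label{lem:chain}
For any $A,B,B'$ and $M$,
\[
1-\rho\{A,(B,B')\mid M\}^2\ge\left\{1-\rho(A,B\mid M)^2\right\}\left[1-\rho\{A,B'\mid(B,M)\}^2\right].
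\]
\end{lemma}

\subsection{Bivariate examples}\label{sec:biv}
For $(U,V)$ with copula $C$, let $\rho(C)$ be the unconditional maximal correlation of $U$ and $V$. It is unchanged by rotations of $C$, and it equals the absolute value of the correlation parameter when $C$ is Gaussian. We call $C$ stochastically increasing if conditional expectation given either variable maps non-decreasing functions of the other to non-decreasing functions. For such copulas, the diagonal decides whether $\rho(C)<1$.

\begin{prop}\label{prop:si}
Let $C$ be stochastically increasing, and let $\kappa=\inf_{0<u<1}\{u-C(u,u)\}/\min(u,1-u)$. Then $1-2\kappa\le\rho(C)\le1-\kappa^2/8$.
\end{prop}

We have $\kappa>0$ whenever $C(u,u)<u$ on $(0,1)$ and the upper and lower tail dependence coefficients are both below one. Archimedean copulas generated by Laplace transforms are stochastically increasing. Hence $\rho(C)<1$ for the Frank, Clayton, Gumbel, Joe, BB1, BB6, BB7 and BB8 families and their rotations; see Joe (2014) for their tail coefficients. Throughout, the Clayton parameter is positive, and negative dependence is obtained by rotation. For models of infinite order, we also need bounds near independence.

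\begin{prop}\label{prop:fam}
The following bounds hold.
\begin{itemize}
\item[(i)] An extreme value or inverted extreme value copula with spectral distribution $H$, normalised by $\int w\,dH(w)=1/2$, has $\rho(C)\le2\int_0^1\{w(1-w)\}^{1/2}dH(w)$. For the logistic (Gumbel) copula with parameter $\alpha\in(0,1)$, this bound is $\Gamma(1-\alpha/2)^2/\Gamma(1-\alpha)$.
\item[(ii)] The Clayton copula with parameter $\theta\in(0,1/2)$ has $\rho(C)\le\theta$.
\item[(iii)] The Student copula with correlation parameter $a\in(-1,1)$ and $\nu>2$ degrees of freedom has $\rho(C)^2\le a^2+(1-a^2)/(\nu-1)<1$.
\item[(iv)] The Frank copula has $\rho(C)\le|\theta|/6+O(\theta^2)$ as $\theta\to0$. The Joe copula with parameter $\theta\ge1$ has $\rho(C)\le7(\theta-1)$.
\end{itemize}
\end{prop}

Both propositions are proved in Appendix~\ref{app:biv}. Kendall's tau is $\tau=(2/\pi)\arcsin a$ for the Gaussian copula with correlation $a$, $\theta/9+O(\theta^3)$ for Frank, $\theta/(\theta+2)$ for Clayton and $1-\alpha$ for Gumbel. For the Joe copula it is $1-4\sum_{l\ge1}[l(\theta l+2)\{\theta(l-1)+2\}]^{-1}$, which has a positive derivative at $\theta=1$. In each of these five families, therefore,
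\begin{equation}\label{eq:tau}
\rho(C)\le\{b+o(1)\}|\tau|,\qquad\tau\to0,
\end{equation}
with $b=\pi/2$ (Gaussian), $b=3/2$ (Frank), $b=2$ (Clayton), $b=\pi$ (Gumbel) and some $b<\infty$ (Joe).

\section{Stationary vine copula modelling}\label{sec:vines}
\subsection{Preliminaries}\label{sec:prelim}
Let the copulas $C_k$ have densities $c_k$. On uniform margins, the s-vine process has finite-dimensional densities
\[
\prod_{1\le s<t\le n}c_{t-s}\left\{F_{s\mid[s+1,t-1]}(x_s\mid x_{[s+1,t-1]}),\,F_{t\mid[s+1,t-1]}(x_t\mid x_{[s+1,t-1]})\right\},
\]
where the conditional distribution functions are obtained recursively from the lower lags (Bedford and Cooke, 2002; Bladt and McNeil, 2022). These densities are consistent and invariant under shifts, so they define a stationary process.

Given $X_{[1,k-1]}$, the pair $(X_0,X_k)$ is a componentwise transformation of a pair with law $C_k$. Conditionally centred functions $F$ of $X_{[0,k-1]}$ and $F'$ of $X_{[1,k]}$ therefore have conditional correlation at most $\rho(C_k)$, and the Cauchy--Schwarz inequality gives $\E(FF')\le\rho(C_k)\|F\|\|F'\|$. If $\rho(C_k)\le r_k$, we thus have
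\begin{equation}\label{eq:class}
\rho\left(X_0,X_k\mid X_{[1,k-1]}\right)\le r_k,\qquad k\ge1.
\end{equation}

This is the only property of the model that we use. For a sequence $r=(r_k)$ in $[0,1)$, let $\cS(r)$ be the class of all strictly stationary processes, with any state space, that satisfy~\eqref{eq:class}. It also contains non-simplified vines whose conditional copulas satisfy the bounds uniformly.

Every sequence $(a_k)$ in $(-1,1)$ is the partial autocorrelation function of a stationary Gaussian process (Bingham, 2012). That process is an s-vine with Gaussian pair copulas, and it belongs to $\cS(r)$ if $|a_k|\le r_k$. All our counterexamples are of this type, so the characterisations below are unchanged if $\cS(r)$ is restricted to s-vine processes.

\subsection{A gauge recursion for explained variance}\label{sec:rec}
Let $X\in\cS(r)$ and let $F$ be a square-integrable random variable. From now on, we set
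\[
g_I=\Var\{\E(F\mid X_I)\},\qquad g_\emptyset=0.
\]
This is the smallest variance of a random variable having the same conditional expectation given $X_I$ as $F$. Like a lower dimensional gauge function (Nolde and Wadsworth, 2022), it is obtained by minimising over the part that is not observed.

For $s<t$, we compare the three sub-vines appearing in~\eqref{eq:swt} through
\begin{equation}\label{eq:xyT}
x=g_{[s,t-1]}-g_{[s+1,t-1]},\qquad y=g_{[s+1,t]}-g_{[s+1,t-1]},\qquad T=g_{[s,t]}-g_{[s+1,t-1]}.
\end{equation}
Let $\xi_1$, $\xi_2$ and $\xi$ be the conditional expectations of $F-\E(F\mid X_{[s+1,t-1]})$ given $X_{[s,t-1]}$, $X_{[s+1,t]}$ and $X_{[s,t]}$, respectively. Then
\[
\|\xi_1\|^2=\E(\xi\xi_1)=x,\qquad\|\xi_2\|^2=\E(\xi\xi_2)=y,\qquad\|\xi\|^2=T.
\]
If $xy=0$, then $T\ge x+y=G_0(x,y)$. Otherwise, the correlation $a$ of $\xi_1$ and $\xi_2$ satisfies $|a|\le r_{t-s}$ by~\eqref{eq:class}. The projection of $\xi$ onto their span has squared norm $\{x+y-2a(xy)^{1/2}\}/(1-a^2)$. This equals $G_a(x,y)$ if $a\ge0$, and is at least $G_0(x,y)$ if $a<0$. Since it cannot exceed $T$, we have proved the following counterpart of~\eqref{eq:swt}.

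\begin{thm}\label{thm:rec}
For $X\in\cS(r)$, any square-integrable $F$ and any $s<t$,
\[
g_{[s,t]}\ge g_{[s+1,t-1]}+\min_{0\le a\le r_{t-s}}G_a\left(g_{[s,t-1]}-g_{[s+1,t-1]},\;g_{[s+1,t]}-g_{[s+1,t-1]}\right).
\]
\end{thm}

Geometrically, the point $(x,y)/T$ lies in the limit set of a Gaussian copula with correlation at most $r_{t-s}$. From~\eqref{eq:gauss}, $G_a(x,y)$ is at least $(x+y)/(1+a)$, and also at least $x+y-2a(xy)^{1/2}$. Writing $\delta=x+y-T$, we obtain
\begin{align}
\delta&\le r_{t-s}\,T,\label{eq:diag}\\
\delta&\le2r_{t-s}\,(xy)^{1/2}.\label{eq:off}
\end{align}
Inequality~\eqref{eq:diag} is the tangent to the limit set at the point $(\eta,\eta)$, while~\eqref{eq:off} describes the set near the axes. Our upper bounds are obtained by adding these inequalities over sub-vines, with weights chosen so that the sum telescopes.

\section{Ergodicity}\label{sec:erg}
\subsection{The variance of time averages}
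Summing~\eqref{eq:diag} over all sub-vines of a given dimension reproduces, as an inequality, the iteration that led to~\eqref{eq:eta}. The outcome is as follows.

\begin{thm}\label{thm:erg}
Let $X\in\cS(r)$, and let $F_t$ be a square-integrable function of $X_{[t,t+\ell-1]}$ for $t=1,\ldots,n$. Then, for every $m\ge\ell$,
\begin{equation}\label{eq:var}
\Var\Bigg(\sum_{t=1}^nF_t\Bigg)\le(n+\ell+m-2)\,\frac{\eta_m}{\eta_\ell}\sum_{t=1}^n\Var(F_t).
\end{equation}
Moreover, let $\sigma_n^2$ be the supremum of $\Var\{n^{-1}\sum_{t=1}^nf(X_t)\}$ over $X\in\cS(r)$ and $f$ with $\Var\{f(X_0)\}=1$.
\begin{itemize}
\item[(i)] For every $n$, $\eta_n\le\sigma_n^2\le2\eta_n$.
\item[(ii)] Every process in $\cS(r)$ is ergodic if and only if $\eta_n\to0$. In that case every process in $\cS(r)$ is weakly mixing.
\item[(iii)] The short memory bound $\sigma_n^2=O(1/n)$ holds if and only if $\sum_kr_k<\infty$.
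\end{itemize}
\end{thm}

Theorem~\ref{thm:erg} is proved in Appendix~\ref{app:erg}. The lower bound in~(i) is a classical Gaussian calculation. The upper bound shows that no nonlinear process can exceed it by more than a factor of two.

\subsection{ARFIMA-type example}\label{sec:arfima}
If $\limsup_kkr_k<1/2$, then $\Pi_j\ge1/j$ for large $j$, and so $\eta_n\to0$. If $\liminf_kkr_k>1/2$, then $\sum_j\Pi_j<\infty$, and $\cS(r)$ contains a non-ergodic process.

The ARFIMA$(0,d,0)$ process with $|d|<1/2$ has partial autocorrelations $a_k=d/(k-d)$ (Hosking, 1981). The corresponding s-vine model takes $C_k$ from a chosen family, with Kendall's tau
\begin{equation}\label{eq:kpacf}
\tau_k=(2/\pi)\arcsin a_k.
\end{equation}
By~\eqref{eq:tau}, this model is ergodic when $|d|<\pi/(4b)$. That covers the whole range $|d|<1/2$ for Frank copulas, $|d|<\pi/8$ for Clayton copulas, and $|d|<1/4$ for Gumbel copulas.

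\section{Mixing}\label{sec:mix}
\subsection{A necessary and sufficient condition}
Given $X_{[1,m]}$, the $i$th variable to the left and the $j$th variable to the right are linked by a pair copula of lag $m+i+j-1$. We therefore define
\[
h_m=\left\|(r_{m+i+j-1})_{i,j\ge1}\right\|\in[0,\infty],
\]
the operator norm on $\ell^2$. The sequence $h_m$ is non-increasing. The matrix defining $h_m$ is $(r_{i+j-1})$ with its first $m$ columns removed, so $h_m\to0$ exactly when $(r_{i+j-1})$ is compact.

\begin{thm}\label{thm:mix}
The following are equivalent:
\begin{itemize}
\item[(a)] every process in $\cS(r)$ is $\rho$-mixing;
\item[(b)] every Gaussian process in $\cS(r)$ is strongly mixing;
\item[(c)] $h_m\to0$ as $m\to\infty$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:mix} is proved in Appendix~\ref{app:mix}. It may be compared with the theorem of Helson and Sarason (1967), which characterises strongly mixing Gaussian processes through their spectral densities. Row sums, the Hilbert--Schmidt norm and Hilbert's inequality give, respectively,
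\begin{equation}\label{eq:hm}
h_m\le\sum_{k>m}r_k,\qquad h_m^2\le\sum_{k>m}kr_k^2,\qquad h_m\le\pi\sup_{k>m}kr_k.
\end{equation}
So any one of $\sum_kr_k<\infty$, $\sum_kkr_k^2<\infty$ and $kr_k\to0$ implies $\rho$-mixing. If $r_k$ is non-increasing, then $h_m\ge mr_{3m}$, and~(c) is equivalent to $kr_k\to0$.

\subsection{Rates of mixing}
We say that a sequence decays geometrically if it is $O(\theta^n)$ for some $\theta\in(0,1)$.

\begin{thm}\label{thm:rate}
\begin{itemize}
\item[(i)] The coefficient $\rho(n)$ decays geometrically for every process in $\cS(r)$ if and only if $r_k$ decays geometrically.
\item[(ii)] Let $\lambda>0$. If $h_m=O(m^{-\lambda})$, and in particular if $r_k=O(k^{-1-\lambda})$, then $\rho(n)=O(n^{-\lambda})$ for every process in $\cS(r)$. If $r_k=ck^{-1-\lambda}$ with $0<c<1$, some process in $\cS(r)$ has $\inf_nn^\lambda\rho(n)>0$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:rate} is proved in Appendix~\ref{app:rate}. It requires no smallness condition: any finite number of the $r_k$ may be arbitrarily close to one.

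\subsection{ARMA-type example}
The partial autocorrelations of a causal and invertible ARMA process lie in $(-1,1)$ and decay geometrically (Inoue, 2008). If the $C_k$ are chosen by~\eqref{eq:kpacf} from the five families in~\eqref{eq:tau}, then Section~\ref{sec:biv} shows that each $\rho(C_k)$ is below one and that $\rho(C_k)$ decays geometrically. Theorem~\ref{thm:rate} gives the following.

\begin{cor}\label{cor:arma}
Let $(a_k)$ be the partial autocorrelation function of a causal and invertible ARMA process. Let each $C_k$ be a Gaussian, Frank, Clayton, Gumbel or Joe copula, or a rotation of one, with Kendall's tau~\eqref{eq:kpacf}. The family may change with $k$. Then the s-vine process is ergodic and $\rho$-mixing at a geometric rate.
\end{cor}

In particular $\sum_j\rho(2^j)<\infty$. By the theorem of Ibragimov (1975), the central limit theorem then holds, with possibly zero limiting variance, for time averages of every square-integrable function of finitely many consecutive observations.

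\subsection{Multivariate models of finite order}
Now let $X_t$ have $q$ components. In an S-vine model (Nagler et al., 2022), the variables in each time window $[s,t]$ form a regular sub-vine, and the structure and pair copulas are invariant under time shifts. The class includes the models of Beare and Seo (2015) and Smith (2015). The lag $k(e)$ of an edge $e$ is the time difference between its two conditioned variables. Up to shifts, there are $q^2$ edges of each positive lag. The model is Markov of order $p$ when all edges of lag greater than $p$ carry the independence copula.

\begin{thm}\label{thm:multi}
Consider an S-vine model of order $p$ whose pair copulas $C_e$ have densities. Suppose that $\rho(C_e)<1$ for each of the $pq^2$ edges with $1\le k(e)\le p$, and define $\Lambda\in[0,1)$ by
\[
1-\Lambda^2=\prod_{e:\,1\le k(e)\le p}\left\{1-\rho(C_e)^2\right\}^{k(e)}.
\]
Then $\rho(n)\le\Lambda^{\lceil n/p\rceil}$ for all $n\ge1$, and $\beta(n)$ decays geometrically.
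\end{thm}

Theorem~\ref{thm:multi} is proved in Appendix~\ref{app:multi}. By Section~\ref{sec:biv}, it applies to any combination of Gaussian, Student ($\nu>2$), Frank, Clayton, Gumbel, Joe, BB1, BB6, BB7, BB8 and absolutely continuous extreme value copulas and their rotations, in any dimension and for any order.

\section{Discussion}
A recursion like that devised for the tails of vine copulas also governs their long-run behaviour. The reason is that the angle between two overlapping sub-vines is controlled by a single pair copula, while the geometry of two projections is that of a Gaussian limit set. The Gaussian family is consequently the least favourable case in Theorems~\ref{thm:erg}--\ref{thm:rate}.

Our conditions are necessary for conclusions about the whole class $\cS(r)$, but an individual process can behave better than its class. In particular, we do not know whether the Clayton and Gumbel models of Section~\ref{sec:arfima} are ergodic for all $|d|<1/2$. We have not studied $\beta$-mixing for models of infinite order. Nor have we addressed a further question of Bladt and McNeil (2022), namely whether such a process can be recovered from its innovations by a convergent causal filter. The results above do not require such a representation.

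\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:erg}}\label{app:erg}
We may assume that the $F_t$ are centred. Put $F=\sum_tF_t$ and $N=n+\ell-1$. For any finite interval $I\subset\mathbb{Z}$, let $\tilde g_I=g_{I\cap[1,N]}$. Inequality~\eqref{eq:diag}, that is $x+y\le(1+r_{t-s})T$, remains true with $\tilde g$ in place of $g$. Indeed, if $s$ or $t$ lies outside $[1,N]$, then one of $x,y$ is zero and the other is at most $T$.

Let $A_j$ be the sum of $\tilde g_I$ over all intervals with $j$ elements, with $A_0=0$. Summing over all intervals with $k+1$ elements gives
\[
2(A_k-A_{k-1})\le(1+r_k)(A_{k+1}-A_{k-1}),\quad\text{that is,}\quad A_{k+1}-A_k\ge\frac{1-r_k}{1+r_k}(A_k-A_{k-1}).
\]
Similar comparisons between levels, using all subsets of a given size, occur in local-to-global arguments for random walks (Alev and Lau, 2020).

It follows that $(A_{k+1}-A_k)/\Pi_k$ is non-decreasing in $k\ge0$. The quantity $\eta_jA_j$ is the average of the first $j$ of these ratios with weights $\Pi_k$, so it is also non-decreasing. Only $N+m-1$ intervals with $m$ elements meet $[1,N]$, and hence
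\[
A_\ell\le\frac{\eta_m}{\eta_\ell}A_m\le\frac{\eta_m}{\eta_\ell}(N+m-1)\Var(F).
\]
On the other hand,
\[
\Var(F)=\sum_{t=1}^n\E(FF_t)\le\sum_{t=1}^ng_{[t,t+\ell-1]}^{1/2}\|F_t\|\le\Big\{A_\ell\sum_{t=1}^n\Var(F_t)\Big\}^{1/2}.
\]
The last two displays give~\eqref{eq:var}. Taking $\ell=1$ and $m=n$ gives $\sigma_n^2\le2\eta_n$.

For the lower bound, take the standard Gaussian process with $a_k=r_k$, and let $\Sigma$ be the covariance matrix of $X_{[1,n]}$. By the Durbin--Levinson recursion, the error in predicting $X_{j+1}$ from $X_{[1,j]}$ has variance $\prod_{k\le j}(1-r_k^2)$, and its coefficients sum to $\prod_{k\le j}(1-r_k)$. These errors are uncorrelated, so $\mathbf{1}^\top\Sigma^{-1}\mathbf{1}=\sum_{j<n}\Pi_j=1/\eta_n$. Since $n^2\le(\mathbf{1}^\top\Sigma\mathbf{1})(\mathbf{1}^\top\Sigma^{-1}\mathbf{1})$, the sample mean has variance at least $\eta_n$. This proves~(i), and shows that this process is not ergodic unless $\eta_n\to0$.

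Conversely, suppose that $\eta_n\to0$, and let $f(X_{[1,\ell]})$ be centred and square-integrable. Apply~\eqref{eq:var}, with $m=n$, to the real and imaginary parts of $e^{\mathrm{i}\omega t}f(X_{[t,t+\ell-1]})$. The averages of these variables tend to zero in $L^2$ for every real $\omega$. Functions of finitely many coordinates are dense, so the shift has no non-constant eigenfunction. This is weak mixing, which proves~(ii). Finally, $n\eta_n$ increases to $\prod_k(1+r_k)/(1-r_k)$, which proves~(iii).\qed

\section{Proof of Theorem~\ref{thm:mix}}\label{app:mix}
It is clear that (a) implies (b). For the other implications, define the non-negative increments
\[
L(s,t)=g_{[s,t]}-g_{[s+1,t]},\qquad R(s,t)=g_{[s,t]}-g_{[s,t-1]},\qquad s\le t.
\]
Then $L(t,t)=R(t,t)$, and for $s<t$ the quantities of Section~\ref{sec:rec} satisfy
\begin{equation}\label{eq:LR}
L(s,t-1)=x,\qquad L(s,t)=x-\delta,\qquad R(s+1,t)=y,\qquad R(s,t)=y-\delta.
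\end{equation}

\subsection{Sufficiency of condition (c)}
For $X\in\cS(r)$ and $m\ge0$, let $\varepsilon_m=\rho(X_{(-\infty,0]},X_{[m+1,\infty)}\mid X_{[1,m]})$, so that $\varepsilon_0=\rho(1)$. Up to the factor 2, the next lemma corresponds to the `$N$ against $M$' theorem of Peyre (2010). We give a short proof that uses only the conditioning sets in~\eqref{eq:class}.

\begin{lemma}\label{lem:peyre}
For all $m\ge0$, $\varepsilon_m\le2h_m$.
\end{lemma}
\begin{proof}
We may assume that $h_m<1/2$. Fix $h\in(h_m,1/2]$ and $N\ge1$, and let $H=(r_{m+i+j-1})_{1\le i,j\le N}$. The vector $v=\sum_{l\ge0}h^{-l}H^l\mathbf{1}$ is positive and satisfies $Hv\le hv$. Hence
\[
w_{ij}=\frac{2h}{v_i}\sum_{l=j+1}^NH_{il}v_l\in[0,2h^2],\qquad z_{ij}=\frac12+\frac{1}{2hv_j}\sum_{l=1}^iH_{lj}v_l\in[1/2,1].
\]
For $1\le i,j\le N$, we have $0\le z_{ij}-w_{ij}\le1$ and $(w_{i,j-1}-w_{ij})(z_{ij}-z_{i-1,j})=H_{ij}^2$, with both factors non-negative.

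Let $F$ be a function of $X_{[1-N,m]}$, and write $L_{ij}=L(1-i,m+j)$ and $R_{ij}=R(1-i,m+j)$. By~\eqref{eq:LR} and~\eqref{eq:off} for the interval $[1-i,m+j]$,
\begin{align*}
w_{i,j-1}L_{i,j-1}-w_{ij}L_{ij}+z_{ij}R_{ij}-z_{i-1,j}R_{i-1,j}
&=(w_{i,j-1}-w_{ij})x+(z_{ij}-z_{i-1,j})y-(z_{ij}-w_{ij})\delta\\
&\ge2H_{ij}(xy)^{1/2}-\max(\delta,0)\ge0.
\end{align*}
Sum over $1\le i,j\le N$. Since $w_{iN}=0$, $z_{0j}=1/2$ and $R_{Nj}=0$, we obtain $\frac12\sum_jR_{0j}\le2h^2\sum_iL_{i0}$. This says that
\[
g_{[1,m+N]}-g_{[1,m]}\le4h^2\left\{\Var(F)-g_{[1,m]}\right\},
\]
which is~\eqref{eq:resid} with $r=2h$. Now let $N\to\infty$ and $h\downarrow h_m$.
\end{proof}

\begin{lemma}\label{lem:sub}
For $m\ge0$,
\begin{equation}\label{eq:down}
1-\varepsilon_m^2\ge(1-\varepsilon_{m+1}^2)\prod_{k>m}(1-r_k^2),
\end{equation}
and for $n,n',m\ge1$,
\begin{equation}\label{eq:sub}
\rho(n+n'+m-1)\le\rho(n)\rho(n')+\varepsilon_m.
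\end{equation}
\end{lemma}
\begin{proof}
Repeated use of Lemma~\ref{lem:chain} gives $1-\rho(X_0,X_{[m+1,\infty)}\mid X_{[1,m]})^2\ge\prod_{k>m}(1-r_k^2)$. One more use, splitting the past into $X_0$ and $X_{(-\infty,-1]}$, gives~\eqref{eq:down}.

For~\eqref{eq:sub}, let $F$ and $F'$ be standardised functions of $X_{(-\infty,0]}$ and $X_{[n+n'+m-1,\infty)}$, and let $M=X_{[n,n+m-1]}$. Then $\|\E(F\mid M)\|\le\rho(n)$ and $\|\E(F'\mid M)\|\le\rho(n')$, while the inner product of $F-\E(F\mid M)$ and $F'-\E(F'\mid M)$ is at most $\varepsilon_m$.
\end{proof}

Suppose that $h_m\to0$. Then $\varepsilon_m\to0$ by Lemma~\ref{lem:peyre}. Also $\sum_{k>m}r_k^2\le h_m^2$, so all the products in~\eqref{eq:down} are positive. Starting from an $m$ with $\varepsilon_m<1$ and applying~\eqref{eq:down} finitely many times, we find that $\rho(1)<1$. The non-increasing sequence $\rho(n)$ therefore has a limit $\rho_\infty<1$. By~\eqref{eq:sub}, $\rho_\infty\le\rho_\infty^2$, so $\rho_\infty=0$. Thus (c) implies (a).

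\subsection{Necessity of condition (c)}
Suppose that (c) fails, and fix $h\in(0,1/10]$ such that $h_m>h$ for all $m$. We construct a Gaussian process with $0\le a_k\le r_k$ that is not strongly mixing.

\paragraph{Step 1: a path expansion.}
For a centred stationary Gaussian process with partial autocorrelations $(a_k)$, define two arrays of standardised regression residuals. For $i\ge1$ and $j\ge0$, $e_{ij}$ is the residual of $X_{1-i}$ on $X_{[2-i,j]}$. For $i\ge0$ and $j\ge1$, $f_{ij}$ is the residual of $X_j$ on $X_{[1-i,j-1]}$. Then $(e_{i0})$ and $(f_{0j})$ are orthonormal bases of the closed linear spans of $X_{(-\infty,0]}$ and $X_{[1,\infty)}$. Put $\Gamma_{ij}=\E(e_{i0}f_{0j})$.

For $i,j\ge1$, the correlation of $e_{i,j-1}$ and $f_{i-1,j}$ is $a=a_{i+j-1}$. With $c=(1-a^2)^{1/2}$, we have $ce_{ij}=e_{i,j-1}-af_{i-1,j}$ and $cf_{ij}=f_{i-1,j}-ae_{i,j-1}$. These rearrange to the lattice relations of linear prediction,
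\begin{equation}\label{eq:lattice}
e_{i,j-1}=c\,e_{ij}+a\,f_{i-1,j},\qquad f_{ij}=c\,f_{i-1,j}-a\,e_{ij}.
\end{equation}
Regard $(i,j)$ as the site in row $i$ and column $j$ of an $N\times N$ array. The variables $e_{i,j-1}$ and $f_{ij}$ enter this site from the left and from below, while $e_{ij}$ and $f_{i-1,j}$ leave it to the right and upwards.

Repeated substitution of~\eqref{eq:lattice} expresses each variable entering the array in the orthonormal system $\{e_{iN},f_{0j}:1\le i,j\le N\}$ of variables leaving it. The covariance of an entering and a leaving variable is therefore a sum over the paths between them that move right or up. A path collects the factor $c$ at each site where it goes straight on, $a$ where it turns upwards, and $-a$ where it turns to the right.

\paragraph{Step 2: choice of the coefficients.}
Start with $m=1$ and $a_1=0$. Suppose that $a_1,\ldots,a_m$ have been chosen. Since $h_{3m}>h$, there are $N>3m$ and $\gamma\in(0,1]$ such that the sequence $b_k=\gamma r_k1_{\{3m<k\le N\}}$ gives a matrix $B=(b_{i+j-1})_{1\le i,j\le N}$ of norm exactly $h$. Set $a_k=b_k$ for $m<k\le2N$, and repeat with $2N$ in place of $m$.

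Fix one such stage. The first row of $B$ shows that $\sum_kb_k^2\le h^2$. Let $B'$ and $\Gamma'$ be the submatrices of $B$ and $\Gamma$ with $m<i,j\le N$. The non-zero entries in the first $m$ rows of $B$ have $j>2m$, and the map $(i,j)\mapsto(i+m,j-m)$ identifies that block with a submatrix of $B'$. The same holds for the first $m$ columns. Hence $\|B'\|\ge h/3$.

\paragraph{Step 3: a lower bound for $\|\Gamma'\|$.}
Let $Q$ be the square of sites with $i,j\le m$. At all other sites of the $N\times N$ array, $a_{i+j-1}=B_{ij}$. We divide the paths contributing to $\Gamma'$ into three classes.

First, the path with a single turn avoids $Q$. Its factors $c$ along the row have product at least $(1-h^2)^{1/2}$, as do those along the column. These paths contribute a matrix that is entrywise at least $(1-h^2)B'$, and so has norm at least $(1-h^2)h/3$.

Second, the paths that avoid $Q$ and have $2l+1$ turns contribute a matrix whose entries are bounded in absolute value by those of $B^{2l+1}$. The sum over $l\ge1$ has norm at most $h^3/(1-h^2)$.

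Third, a path that meets $Q$ enters it from below, leaves it to the right, and does not return. The contribution of these paths is a product $D_1UD_2$ of three matrices, corresponding to the portions before, inside and after $Q$. The first and last portions each have an odd number of turns, so $\|D_1\|,\|D_2\|\le\sum_{l\ge0}h^{2l+1}=h/(1-h^2)$. By Step~1 applied to $Q$, the entries of $U$ are $\E(f_{mj}e_{im})$, $1\le i,j\le m$. These are inner products between two orthonormal systems, so $\|U\|\le1$.

Since $h\le1/10$, we conclude that
\[
\|\Gamma'\|\ge\frac{(1-h^2)h}{3}-\frac{h^3}{1-h^2}-\frac{h^2}{(1-h^2)^2}\ge\frac h5.
\]
This holds for arbitrarily large $m$, so $\Gamma$ is not compact.

\paragraph{Step 4: conclusion.}
Let $P^-$ and $P_n^+$ be the projections onto the closed linear spans of $X_{(-\infty,0]}$ and $X_{[n,\infty)}$. Then $\Gamma$ represents $P^-P_1^+$, the operator $P_1^+-P_n^+$ has finite rank, and $\|P^-P_n^+\|\le\rho(n)$. As $\Gamma$ is not compact, $\rho(n)\not\to0$. For stationary Gaussian processes, strong mixing and $\rho$-mixing are equivalent (Kolmogorov and Rozanov, 1960), so (b) fails.\qed

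\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}
\subsection{Geometric rates}
Suppose that $r_k\le K\theta^k$ with $0<\theta<1$. Define $v_0=0$ and
\[
(1-r_k)v_k=(1+r_k)v_{k-1}+\theta^k,\qquad k\ge1.
\]
Since $\prod_k(1+r_k)/(1-r_k)<\infty$, the sequence $v_k$ increases to a finite limit $v_\infty$. Put $w_k=v_\infty-v_k$ and $z_k=v_\infty+v_k$, so that $w_0=z_0$. We have $v_k-v_{k-1}=r_k(v_k+v_{k-1})+\theta^k=O(\theta^k)$, and hence $w_{k-1}\le K'\theta^k$ for some $K'>1$.

Let $F$ be a function of $X_{[-N,0]}$ with unit variance, and define
\[
\Phi_t=\sum_{s=-N}^tw_{t-s}L(s,t),\qquad t\ge0.
\]
Then $\Phi_t\ge0$ and $\Phi_0\le w_0$. Write $T(s,t)$ and $\delta(s,t)$ for the quantities of Section~\ref{sec:rec}. For $k=t-s\ge1$, relations~\eqref{eq:LR} and~\eqref{eq:diag} give
\begin{align*}
w_{k-1}L(s,t-1)-w_kL(s,t)+z_kR(s,t)-z_{k-1}R(s+1,t)&=v_k(T-\delta)-v_{k-1}(T+\delta)\\
&\ge\{(1-r_k)v_k-(1+r_k)v_{k-1}\}T=\theta^kT(s,t).
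\end{align*}
Fix $t\ge1$ and sum over $s=-N,\ldots,t-1$. The terms in $R$ telescope. Since $R(-N,t)=0$ and $z_0R(t,t)=w_0L(t,t)$, we obtain
\begin{equation}\label{eq:diss}
\Phi_{t-1}-\Phi_t\ge\sum_{s=-N}^{t-1}\theta^{t-s}T(s,t).
\end{equation}
As $T(s,t)\ge L(s,t-1)$, the right-hand side is at least $\Phi_{t-1}/K'$. Therefore $\Phi_t\le w_0(1-1/K')^t$.

For $t\ge n\ge1$, relations~\eqref{eq:LR}, \eqref{eq:diag} and~\eqref{eq:diss} also give
\[
R(n,t)=R(n,t)-R(-N,t)=\sum_{s=-N}^{n-1}\delta(s,t)\le K(\Phi_{t-1}-\Phi_t).
\]
Hence $g_{[n,N']}=\sum_{t=n}^{N'}R(n,t)\le K\Phi_{n-1}$ for all $N'\ge n$. The constants do not depend on $F$, $N$ or $N'$, so
\[
\rho(n)^2\le Kw_0(1-1/K')^{n-1}.
\]

For the converse, take a Gaussian process with $|a_k|=\min\{r_k,1/(2k)\}$. By the Durbin--Levinson recursion, its lag $k$ autocorrelation is the sum of $a_k\prod_{j<k}(1-a_j^2)$ and a function of $a_1,\ldots,a_{k-1}$. Choose the signs of the $a_k$ successively so that these two terms never have opposite signs. Then $\rho(k)\ge|a_k|\prod_{j\ge1}\{1-1/(4j^2)\}=2|a_k|/\pi$. If $\rho(k)$ decays geometrically, then so does $r_k$.

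\subsection{Polynomial rates}
Suppose that $h_m\le Km^{-\lambda}$ for large $m$. By~\eqref{eq:hm}, this holds when $r_k=O(k^{-1-\lambda})$. Theorem~\ref{thm:mix} gives $\rho(n)\le3^{-\lambda}/2$ for large $n$. By Lemma~\ref{lem:peyre} and~\eqref{eq:sub}, there is then an $n_0$ such that
\[
(3n)^\lambda\rho(3n)\le(3n)^\lambda\left\{\rho(n)^2+2Kn^{-\lambda}\right\}\le\tfrac12n^\lambda\rho(n)+2\cdot3^\lambda K,\qquad n\ge n_0.
\]
So $n^\lambda\rho(n)$ is bounded along $n=3^jn_0$, and hence for all $n$, because $\rho(n)$ is non-increasing.

For the lower bound, take the Gaussian process with unit variance and autocorrelations $\epsilon k^{-1-\lambda}$, $k\ge1$. It exists when $2\epsilon\sum_kk^{-1-\lambda}<1$. Let $u(k)=(1+|k|)^{-1-\lambda}$, which satisfies $u*u\le K_0u$ on $\mathbb{Z}$ for some constant $K_0$. The covariance matrix of $X_{[0,k]}$ is $\Sigma=I+D$, with $|D_{ij}|\le\epsilon'u(i-j)$ and $\epsilon'=2^{1+\lambda}\epsilon$. If $\epsilon'K_0\le1/2$, the Neumann series gives $|(\Sigma^{-1})_{0k}|\le2\epsilon'u(k)$. The diagonal entries of $\Sigma^{-1}$ are at least one, so
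\[
|a_k|=\frac{|(\Sigma^{-1})_{0k}|}{\{(\Sigma^{-1})_{00}(\Sigma^{-1})_{kk}\}^{1/2}}\le2\epsilon'k^{-1-\lambda}\le r_k
\]
when $\epsilon$ is small. The sums of $X_t$ over $[1-n,0]$ and over $[n,2n-1]$ have variances at most $2n$ and covariance at least $\epsilon n^2(3n)^{-1-\lambda}$. Thus $\rho(n)\ge\epsilon3^{-1-\lambda}n^{-\lambda}/2$.\qed

\section{Proof of Theorem~\ref{thm:multi}}\label{app:multi}
\subsection{Correlation between sub-vines}
We use two standard properties of a regular vine (Bedford and Cooke, 2002). Each pair of variables is the conditioned set of exactly one edge. Deleting either conditioned variable of the top edge, meaning the edge of the last tree, leaves a regular sub-vine.

\begin{lemma}\label{lem:subvine}
Suppose that the sets of variables $A$, $B$ and $W=A\cup B$ each form a regular sub-vine. Then
\[
1-\rho(X_A,X_B\mid X_{A\cap B})^2\ge\prod_e\left\{1-\rho(C_e)^2\right\},
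\]
where the product is over the edges with one conditioned variable in $A\setminus B$ and the other in $B\setminus A$.
\end{lemma}
\begin{proof}
We use induction on $|A\setminus B|\,|B\setminus A|$. If this is zero, the correlation is zero. Otherwise, let $\{a,b\}$ be the conditioned set of the top edge of $W$. It cannot be contained in $A$ or in $B$, since it would then be the conditioned set of a second edge. So we may take $a\in A\setminus B$ and $b\in B\setminus A$. If both differences are singletons, the claim follows as in Section~\ref{sec:prelim}.

In the remaining case we may assume, by symmetry, that $|A\setminus B|\ge2$. The set $W\setminus\{a\}$ is a sub-vine. The $|W|-1$ edges of $W$ outside it are exactly those having $a$ as a conditioned variable. The top edge of $A$ is one of them, so $A\setminus\{a\}$ is also a sub-vine. By Lemma~\ref{lem:chain},
\[
1-\rho(X_A,X_B\mid X_{A\cap B})^2\ge\left\{1-\rho(X_{A\setminus\{a\}},X_B\mid X_{A\cap B})^2\right\}\left\{1-\rho(X_A,X_{W\setminus\{a\}}\mid X_{A\setminus\{a\}})^2\right\}.
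\]
The induction hypothesis applies to both factors, and their edge sets partition the required set of edges.
\end{proof}

Apply the lemma to the time windows $[0,k-1]$ and $[1,k]$. It shows that $X\in\cS(r)$ with $1-r_k^2=\prod_{e:k(e)=k}\{1-\rho(C_e)^2\}$. In particular $r_k=0$ for $k>p$, so $\varepsilon_p=0$. Iterating~\eqref{eq:down} gives $1-\rho(1)^2\ge\prod_{k\le p}(1-r_k^2)^k=1-\Lambda^2$. Then~\eqref{eq:sub} gives $\rho(n+p)\le\Lambda\rho(n)$, and so $\rho(n)\le\Lambda^{\lceil n/p\rceil}$.

\subsection{The $\beta$-mixing rate}
The blocks $Y_j=X_{[(j-1)p+1,jp]}$ form a stationary Markov chain, with law $\mu$ and kernel $P$, say. The kernel has a density $\psi$ with respect to $\mu$, and its norm on centred functions in $L^2(\mu)$ is at most $\Lambda$. That a spectral gap implies geometric ergodicity is known for irreducible aperiodic chains (Kontoyiannis and Meyn, 2012). We include a direct argument for our setting.

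Write $P=Q+S$, where $Q$ has density $\min(\psi,1)$. Then $0\le S\le P$, and $\|S1\|<1$ because $Q1>0$ almost everywhere. For $\|f\|=1$, write $|f|=c+f_0$ with $c\ge0$ constant and $f_0$ centred, so that $c^2+\|f_0\|^2=1$. We have
\[
\|Sf\|\le\min\left\{\left(c^2+\Lambda^2\|f_0\|^2\right)^{1/2},\;c\|S1\|+\|f_0\|\right\}.
\]
The right-hand side is continuous and strictly below one on the quarter circle of possible values $(c,\|f_0\|)$. Hence $\sigma=\|S\|<1$.

Now $P^j=S^j+\sum_{i=0}^{j-1}S^iQP^{j-1-i}$. The measure $S^iQ(y,\cdot)$ has $\mu$-density at most $S^i1(y)$. After $j-1-i$ further steps, its density is therefore within $\Lambda^{j-1-i}S^i1(y)$ of its total mass, in $L^2(\mu)$ and hence in $L^1(\mu)$. These masses sum to $1-S^j1(y)$. It follows that
\[
\int\|P^j(y,\cdot)-\mu\|_{\mathrm{TV}}\,\mu(dy)\le2\sigma^j+\sum_{i=0}^{j-1}\sigma^i\Lambda^{j-1-i}.
\]
By the Markov property, the left-hand side with $j=\lceil n/p\rceil$ bounds $\beta(n)$.\qed

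\section{Proofs of Propositions~\ref{prop:si} and~\ref{prop:fam}}\label{app:biv}
Let $Pf(u)=\E\{f(V)\mid U=u\}$, so that $\rho(C)$ is the norm of $P$ on centred functions. For a bounded self-adjoint operator $K$, the spectral theorem and Jensen's inequality give $\|Kf\|\le\|K^nf\|^{1/n}$ when $\|f\|=1$. Hence
\begin{equation}\label{eq:spec}
\|K\|\le r\quad\text{whenever}\quad\limsup_n\|K^nf\|^{1/n}\le r\ \text{ for a dense set of }f.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:si}}
The indicators of $\{U\le u\}$ and $\{V\le u\}$ have correlation $1-\{u-C(u,u)\}/\{u(1-u)\}$, which gives the lower bound.

For the upper bound we use Cheeger's argument (Lawler and Sokal, 1988), restricted to monotone functions. Let $f$ and $\tilde f$ be non-decreasing, with mean zero and unit variance. Put $\phi=f-f(1/2)$ and $\psi=\phi|\phi|$, so that $\|\phi\|\ge1$ and zero is a median of $\psi(U)$. With $u_z=\Pr\{\psi(U)\le z\}$,
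\[
\E|\psi(U)-\psi(V)|=2\int_{\mathbb{R}}\{u_z-C(u_z,u_z)\}\,dz\ge2\kappa\int_{\mathbb{R}}\min(u_z,1-u_z)\,dz=2\kappa\|\phi\|^2.
\]
By the Cauchy--Schwarz inequality, the left-hand side is at most $2\|\phi\|\,\|f(U)-f(V)\|$. The comonotone coupling maximises correlation, so $\|f(V)-\tilde f(V)\|\le\|f(U)-\tilde f(V)\|$. Therefore
\[
\kappa\le\|f(U)-f(V)\|\le2\|f(U)-\tilde f(V)\|,
\]
and so $\E\{f(U)\tilde f(V)\}\le r$, where $r=1-\kappa^2/8$.

Both $P$ and its adjoint $P^*$ preserve centred non-decreasing functions. The last bound shows that each reduces the norm of such a function by the factor $r$ or better. Differences of such functions are dense among centred functions, so~\eqref{eq:spec} gives $\|P^*P\|\le r^2$.\qed

\subsection{Proof of Proposition~\ref{prop:fam}}
\paragraph{Part (i).}
Inversion is a rotation, so we consider the extreme value case. On unit Fr\'echet margins, the pair is $Z_1=\max_is_iw_i$ and $Z_2=\max_is_i(1-w_i)$, where $(s_i,w_i)$ is a Poisson process with intensity $\mu(ds,dw)=2s^{-2}ds\,H(dw)$. The Fock space representation (Last and Penrose, 2011) states that square-integrable functionals of this process satisfy
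\[
\mathrm{Cov}(F,F')=\sum_{n\ge1}\frac{1}{n!}\langle T_nF,T_nF'\rangle_{L^2(\mu^n)},
\]
where $T_nF$ is the expected $n$-fold difference of $F$ on adding $n$ points.

If $F$ is a function of $Z_1$, then $T_nF$ depends on each point only through $sw$, and vanishes when one of these values is zero. It thus lies in the $n$th tensor power of the subspace of $L^2(\mu)$ consisting of functions $\phi(sw)$ with $\phi(0)=0$. The same holds for $Z_2$, with functions $\psi\{s(1-w)\}$.

For fixed $w$, we have $\int\phi(sw)^2s^{-2}ds=w\int\phi(z)^2z^{-2}dz$, and the last integral is the squared norm of $\phi(sw)$ in $L^2(\mu)$. By the Cauchy--Schwarz inequality in $s$, unit vectors in the two subspaces have inner product at most $r=2\int\{w(1-w)\}^{1/2}dH(w)\le1$. For the $n$th tensor powers the bound is $r^n\le r$, and the covariance formula gives $\rho(C)\le r$.

The logistic model has $2\int\chi(w,1-w)\,dH(w)=\E\{\chi(W_1,W_2)\}$ for non-negative $\chi$ that are homogeneous of order one. Here $W_i=E_i^{-\alpha}/\Gamma(1-\alpha)$, with $E_1,E_2$ independent standard exponential variables. Taking $\chi(x,y)=(xy)^{1/2}$ gives the stated value.

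\paragraph{Parts (ii) and (iii).}
We use the standard fact that Lipschitz contraction bounds the spectrum of a reversible kernel; see Ollivier (2009). Let $(Y_1,Y_2)$ be exchangeable with copula $C$ and finite variance. Suppose that $Y_2=\Psi(Y_1,W)$, with $W$ independent of $Y_1$ and $\E|\Psi(y,W)-\Psi(y',W)|\le r|y-y'|$. On this scale, $P$ multiplies Lipschitz constants by at most $r$. So $\|P^nf\|=O(r^n)$ for centred Lipschitz $f$, and~\eqref{eq:spec} gives $\rho(C)\le r$.

For the Clayton copula, take $Y_1=U^{-\theta}-1$ and $Y_2=V^{-\theta}-1$, which have finite variance for $\theta<1/2$. Then $Y_2=(1+Y_1)W$ with $\Pr(W>w)=(1+w)^{-1-1/\theta}$, and $r=\E(W)=\theta$.

For the Student copula, take Student margins. Then $Y_2=aY_1+(\nu+Y_1^2)^{1/2}W$, where $W$ is centred with variance $(1-a^2)/(\nu-1)$. The function $(\nu+y^2)^{1/2}$ has Lipschitz constant one, so we may take $r^2=a^2+\Var(W)$.

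\paragraph{Part (iv).}
If $C$ has density $c$, then $\rho(C)$ is at most the norm of the integral operator with kernel $c-1$. The Frank density is $1+\theta(1-2u)(1-2v)/2+O(\theta^2)$, uniformly in $(u,v)$, so the Hilbert--Schmidt norm is $|\theta|/6+O(\theta^2)$.

For the Joe copula, put $x=1-u$, $y=1-v$ and $D=x^\theta+y^\theta-(xy)^\theta$, so that $\max(x,y)^\theta\le D\le1$. The density is $c=c^{(1)}+(\theta-1)c^{(2)}$, where
\[
c^{(1)}=D^{1/\theta-1}(xy)^{\theta-1}\in[(xy)^{\theta-1},1],\qquad0\le c^{(2)}=D^{1/\theta-2}(xy)^{\theta-1}\le1/\max(x,y).
\]
Since $|c^{(1)}-1|\le-(\theta-1)\ln(xy)$, the kernel $c^{(1)}-1$ has Hilbert--Schmidt norm at most $6^{1/2}(\theta-1)$. By Hardy's inequality, the kernel $1/\max(x,y)$ has norm at most 4. Finally, $4+6^{1/2}<7$.\qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Alev, V.\,L. and Lau, L.\,C. (2020). Improved analysis of higher order random walks and applications. \emph{Proc.\ 52nd ACM Symposium on Theory of Computing}.
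\item Beare, B.\,K. (2010). Copulas and temporal dependence. \emph{Econometrica} 78, 395--410.
\item Beare, B.\,K. (2012). Archimedean copulas and temporal dependence. \emph{Econometric Theory} 28, 1165--1185.
\item Beare, B.\,K. and Seo, J. (2015). Vine copula specifications for stationary multivariate Markov chains. \emph{J.\ Time Ser.\ Anal.} 36, 228--246.
\item Bedford, T. and Cooke, R.\,M. (2002). Vines: a new graphical model for dependent random variables. \emph{Ann.\ Statist.} 30, 1031--1068.
\item Bingham, N.\,H. (2012). Szeg\H{o}'s theorem and its probabilistic descendants. \emph{Probab.\ Surv.} 9, 287--324.
\item Bladt, M. and McNeil, A.\,J. (2022). Time series with infinite-order partial copula dependence. \emph{Depend.\ Model.} 10, 87--107.
\item Bradley, R.\,C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab.\ Surv.} 2, 107--144.
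\item Chen, X. and Fan, Y. (2006). Estimation of copula-based semiparametric time series models. \emph{J.\ Econometrics} 130, 307--335.
\item Chen, X., Wu, W.\,B. and Yi, Y. (2009). Efficient estimation of copula-based semiparametric Markov models. \emph{Ann.\ Statist.} 37, 4214--4253.
\item Helson, H. and Sarason, D. (1967). Past and future. \emph{Math.\ Scand.} 21, 5--16.
\item Hosking, J.\,R.\,M. (1981). Fractional differencing. \emph{Biometrika} 68, 165--176.
\item Ibragimov, I.\,A. (1975). A note on the central limit theorem for dependent random variables. \emph{Theory Probab.\ Appl.} 20, 135--141.
\item Inoue, A. (2008). AR and MA representation of partial autocorrelation functions, with applications. \emph{Probab.\ Theory Related Fields} 140, 523--551.
\item Joe, H. (2014). \emph{Dependence Modeling with Copulas}. CRC Press.
\item Kolmogorov, A.\,N. and Rozanov, Yu.\,A. (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab.\ Appl.} 5, 204--208.
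\item Kontoyiannis, I. and Meyn, S.\,P. (2012). Geometric ergodicity and the spectral gap of non-reversible Markov chains. \emph{Probab.\ Theory Related Fields} 154, 327--339.
\item Last, G. and Penrose, M.\,D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab.\ Theory Related Fields} 150, 663--690.
\item Lawler, G.\,F. and Sokal, A.\,D. (1988). Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. \emph{Trans.\ Amer.\ Math.\ Soc.} 309, 557--580.
\item Ledford, A.\,W. and Tawn, J.\,A. (1996). Statistics for near independence in multivariate extreme values. \emph{Biometrika} 83, 169--187.
\item Longla, M. and Peligrad, M. (2012). Some aspects of modeling dependence in copula-based Markov chains. \emph{J.\ Multivariate Anal.} 111, 234--240.
\item Nagler, T., Kr\"uger, D. and Min, A. (2022). Stationary vine copula models for multivariate time series. \emph{J.\ Econometrics} 227, 305--324.
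\item Nolde, N. (2014). Geometric interpretation of the residual dependence coefficient. \emph{J.\ Multivariate Anal.} 123, 85--95.
\item Nolde, N. and Wadsworth, J.\,L. (2022). Linking representations for multivariate extremes via a limit set. \emph{Adv.\ Appl.\ Probab.} 54, 688--717.
\item Ollivier, Y. (2009). Ricci curvature of Markov chains on metric spaces. \emph{J.\ Funct.\ Anal.} 256, 810--864.
\item Pappert, S. and Joe, H. (2026). Copula-based time series for non-Gaussian and non-Markovian stationary processes. arXiv:2604.01500.
\item Peyre, R. (2010). Tensorizing maximal correlations. arXiv:1004.1602.
\item Simon, B. (2005). \emph{Orthogonal Polynomials on the Unit Circle}. American Mathematical Society.
\item Simpson, E.\,S., Wadsworth, J.\,L. and Tawn, J.\,A. (2021). A geometric investigation into the tail dependence of vine copulas. \emph{J.\ Multivariate Anal.} 184, 104736. arXiv:2012.09623.
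\item Smith, M.\,S. (2015). Copula modelling of dependence in multivariate time series. \emph{Int.\ J.\ Forecast.} 31, 815--833.
\item Zhao, Z., Shi, P. and Zhang, Z. (2022). Modeling multivariate time series with copula-linked univariate D-vines. \emph{J.\ Bus.\ Econom.\ Statist.} 40, 690--704.
\end{list}}

\end{document}
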